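\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cmap}{\mathbf{c}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Projective Proof of the Two-Color Theorem for Angle-Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Draw a graph in the plane, color its edges, and fix the angle between any two edges of the same color. Dewar, Grasegger, Nixon, Rosen, Sims, Sitharam and Urizar determined which two-colored graphs are minimally rigid under these constraints. Their answer is given both by a condition on rigidity circuits and by an inductive construction.

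We give a simpler proof. The circuit condition follows from one calculation, in which a projective map sends a vertex to infinity. It needs no induction and no computed base cases. The inductive construction then becomes a purely combinatorial statement, which we prove by counting edges.
\end{abstract}

\section{Introduction}

Place the vertices of a graph at generic points of the plane. The dependencies among the edge lengths are recorded by the \emph{rigidity matroid} $\mathcal{R}_2$. By the theorem of Pollaczek-Geiringer \cite{PG27} and Laman \cite{Lam70}, an edge set is independent in $\mathcal{R}_2$ exactly when each of its non-empty subsets $F$ has at most $2|V(F)|-3$ edges.

Suppose now that the edges are colored and that, in place of the lengths, the angles within each color class are prescribed. With two colors, Dewar et al.\ \cite[Theorem 4.4]{DGN} proved that $G=(V,E)$ is minimally rigid in this sense if and only if it has $2|V|-2$ edges and exactly one $\mathcal{R}_2$-circuit, and that circuit uses both colors. The same theorem says that these are the graphs built from a bichromatic $K_4$ by colored Henneberg moves. We prove the full statement as Theorem~\ref{thm:main}.

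The proof rests on the \emph{energy} $\sum_{vw\in F}\omega_{vw}\|p_v-p_w\|^2$ of an equilibrium stress $\omega$ on a color class $F$. Linear algebra reduces the circuit condition to showing that this energy is non-zero. When a projective map carries one vertex off to infinity, the energy has at most a simple pole, and the residue measures the force that the edges of $F$ exert on that vertex. So if the energy vanishes generically, then $F$ is in equilibrium by itself. This is impossible for a non-empty proper part of a circuit.

\subsection{Previous work on the theorem}

The only earlier proof we know is the one in \cite{DGN}, which also surveys the literature on angle constraints. There, necessity of the circuit condition is deduced from a theorem on transversals of the color classes. Sufficiency goes through the inductive construction. The five bichromatic colorings of $K_4$ are checked at random realizations, and each colored move is shown to preserve independence of the rows of the angle-rigidity matrix. For 1-extensions this uses a limit of collinear placements. Lemma~\ref{lem:energy} and a few lines of linear algebra replace the transversal theorem, the base cases and both matrix arguments.

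For the inductive construction itself we keep a device of \cite{DGN}: remove an edge of the circuit, reduce the remaining Laman graph, and put the edge back. We differ in choosing the edge first, from the rarer color, and the vertex afterwards. This also closes a small gap (Remark~\ref{rem:choice}). The conjectured characterization for more colors \cite[Conjecture 3.6]{DGN} is not addressed here.

\subsection{Related arguments in the literature}

The projective invariance of statics is classical; see Izmestiev \cite{Izm09} for an account. The rule for transforming a stress can be found in Connelly and Gortler \cite[Section 13]{CG15}, and Garamv\"olgyi \cite{Gar23} uses such rescalings to study generic stresses. Stress energy, and its vanishing on the whole edge set, are as in Connelly \cite{Con82}. We verify these facts where they are needed. What we add is the use of the poles of the energy of a single color class.

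\subsection{Outline}

Section~\ref{sec:basic} sets up stresses and the angle-rigidity matrix. Section~\ref{sec:circuit} proves the circuit condition. Section~\ref{sec:ext} adds the inductive construction, and it is the only place where the Pollaczek-Geiringer--Laman theorem is used. No result of \cite{DGN} is assumed.

\section{Basic definitions}\label{sec:basic}

Graphs are finite and simple, with at least two vertices. A \emph{realization} of $G=(V,E)$ is an injective map $p\colon V\to\RR^d$, where $d=2$ unless stated otherwise. It is \emph{generic} if its coordinates are algebraically independent over $\mathbb{Q}$. A matrix whose entries are polynomials over $\mathbb{Q}$ in these coordinates attains its maximum rank at every generic $p$.

\subsection{Stresses and circuits}

The \emph{rigidity matrix} $R(G,p)$ represents the linear map $u\mapsto\big((p_v-p_w)\cdot(u_v-u_w)\big)_{vw\in E}$ on $(\RR^d)^V$. In the plane its rank is at most $2|V|-3$, since infinitesimal translations and rotations lie in its kernel. Its left kernel $S(G,p)$ is the space of \emph{equilibrium stresses}: the vectors $\omega\in\RR^E$ with
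\[
  \sum_{w:\,vw\in E}\omega_{vw}(p_v-p_w)=0\qquad\text{for all }v\in V.
\]
For generic $p$, the row matroid of $R(G,p)$ is the rigidity matroid $\mathcal{R}_d$ on $E$. Its circuits, which we also regard as subgraphs, are the minimal supports of non-zero stresses. Thus $G$ has exactly one circuit if and only if $\dim S(G,p)=1$, and then every non-zero stress has that circuit as its support.

For $F\subseteq E$, let $\ell_F(p)\in\RR^E$ have entry $\|p_v-p_w\|^2$ at each $vw\in F$ and entry $0$ elsewhere. The energy of $\omega$ on $F$ is $\omega\cdot\ell_F(p)$. Every $\omega\in S(G,p)$ satisfies
\begin{equation}\label{eq:total}
  \omega\cdot\ell_E(p)=\sum_{v\in V}p_v\cdot\sum_{w:\,vw\in E}\omega_{vw}(p_v-p_w)=0.
\end{equation}

\subsection{The angle-rigidity matrix}

The notions in this subsection are those of \cite{DGN}. A \emph{colored graph} $(G,\cmap)$ is a graph with a surjection $\cmap\colon E\to C$ onto a set of colors, and we write $E_i=\cmap^{-1}(i)$. It is \emph{angle-rigid} if the following holds for all $p$ in a non-empty Zariski open set: every realization near $p$ with the same angles between edges of equal color is similar to $p$. The \emph{angle-rigidity matrix} is
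\[
  R(G,\cmap,p)=\big[\,R(G,p)\quad(-\ell_{E_i}(p))_{i\in C}\,\big].
\]

We recall why $(G,\cmap)$ is angle-rigid if and only if this matrix has generic rank $2|V|+|C|-4$. Let $u^\perp$ be obtained by rotating each vector of $u\in(\RR^2)^V$ through $90^\circ$. The velocities $u^\perp$ turn the edge $vw$ at the rate $(p_v-p_w)\cdot(u_v-u_w)/\|p_v-p_w\|^2$. Hence $(u,\lambda)\in\ker R(G,\cmap,p)$ says that all edges of color $i$ turn at the same rate $\lambda_i$, so the angles are preserved to first order. Take $p$ in the Zariski open set where the rank is maximal and no two edges are parallel. By the constant rank theorem, the realizations with the same angles form, near $p$, a manifold of dimension $\dim\ker R(G,\cmap,p)$. It contains the $4$-dimensional manifold of similar copies of $p$, and the two agree near $p$ exactly when their dimensions do.

\begin{definition}\label{def:min}
A colored graph $(G,\cmap)$ is \emph{minimally angle-rigid} if, for generic $p$,
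\[
  \rank R(G,\cmap,p)=|E|=2|V|+|C|-4.
\]
\end{definition}

\begin{remark}
This is the form in which minimality is used in \cite{DGN}; see the proof of Lemma 3.4 there. If each color occurs at least twice, it says that $G$ is angle-rigid and no $G-e$ is. A color may also occur just once, as in one of the colorings of $K_4$ listed in \cite{DGN}. Deleting that edge must then be read as deleting its row while keeping the column of its color.
\end{remark}

\section{A circuit condition for minimal angle-rigidity}\label{sec:circuit}

The following lemma contains all the geometry we need, and it holds in every dimension. We write $\omega|_F$ for the vector that agrees with $\omega$ on $F$ and is zero elsewhere.

\begin{lemma}\label{lem:energy}
Let $p$ be a generic realization of $G=(V,E)$ in $\RR^d$, and let $F\subseteq E$. If $\omega\cdot\ell_F(p)=0$ for all $\omega\in S(G,p)$, then $\omega|_F\in S(G,p)$ for all $\omega\in S(G,p)$.
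\end{lemma}

\begin{proof}
Choose one of the $d$ coordinates, and let $x_v$ be that coordinate of $p_v$. The numbers $x_v$ are distinct and non-zero. For real $t\notin\{1/x_v:v\in V\}$ and $\omega\in\RR^E$, put
\[
  h_v=1-tx_v,\qquad p^t_v=p_v/h_v,\qquad \omega^t_{vw}=h_vh_w\,\omega_{vw}.
\]
Summing over the neighbors $w$ of a vertex $v$ gives
\[
  \sum_w\omega^t_{vw}(p^t_v-p^t_w)=h_v\sum_w\omega_{vw}(p_v-p_w)+t\,p_v\sum_w\omega_{vw}(x_v-x_w).
\]
The chosen coordinate of the right side is $\sum_w\omega_{vw}(x_v-x_w)$, so the right side vanishes if and only if $\sum_w\omega_{vw}(p_v-p_w)$ does. Therefore $\omega\mapsto\omega^t$ is an isomorphism from $S(G,p)$ to $S(G,p^t)$.

By hypothesis, $\ell_F(p)$ lies in the column space of $R(G,p)$. Since $p$ is generic,
\[
  \rank\big[R(G,p^t)\ \ \ell_F(p^t)\big]\le\rank\big[R(G,p)\ \ \ell_F(p)\big]=\rank R(G,p)=\rank R(G,p^t).
\]
So $\ell_F(p^t)$ lies in the column space of $R(G,p^t)$, and each $\omega\in S(G,p)$ satisfies
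\[
  0=\omega^t\cdot\ell_F(p^t)=\sum_{vw\in F}\omega_{vw}\left(\frac{h_w}{h_v}\|p_v\|^2+\frac{h_v}{h_w}\|p_w\|^2-2\,p_v\cdot p_w\right).
\]
Fix a vertex $z$, multiply by $h_z$, and let $t\to1/x_z$. Then $h_z\to0$, while $h_w\to(x_z-x_w)/x_z\neq0$ for $w\neq z$. Only the terms with denominator $h_z$ survive, and we obtain
\[
  \frac{\|p_z\|^2}{x_z}\sum_{w:\,zw\in F}\omega_{zw}(x_z-x_w)=0.
\]
As the vertex and the coordinate were arbitrary, $\omega|_F$ is an equilibrium stress.
\end{proof}

\begin{theorem}\label{thm:circuit}
A colored graph $(G,\cmap)$ with two colors is minimally angle-rigid if and only if $|E|=2|V|-2$, the graph $G$ has exactly one $\mathcal{R}_2$-circuit, and this circuit has edges of both colors.
\end{theorem}

\begin{proof}
Both conditions require $|E|=2|V|-2$, so assume this. Let $p$ be generic and let $F$ be one color class. Then $S(G,p)\neq\{0\}$, because $\rank R(G,p)<|E|$. By \eqref{eq:total}, the left kernel of $R(G,\cmap,p)$ is
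\[
  \{\omega\in S(G,p):\omega\cdot\ell_F(p)=0\}.
\]
Hence $(G,\cmap)$ is minimally angle-rigid if and only if $S(G,p)$ is spanned by a single stress $\omega$ and $\omega\cdot\ell_F(p)\neq0$.

The first requirement says that $G$ has exactly one circuit $H$, the support of $\omega$. Suppose that it holds. If $H$ is monochromatic, then $\omega|_F\in\{0,\omega\}$, and so $\omega\cdot\ell_F(p)=0$ by \eqref{eq:total}. Conversely, if $\omega\cdot\ell_F(p)=0$, then $\omega|_F$ is a multiple of $\omega$ by Lemma~\ref{lem:energy}, and so $H$ is monochromatic.
\end{proof}

\section{Extension moves for two-colored graphs}\label{sec:ext}

A \emph{0-extension} joins a new vertex $v$ to two old vertices. A \emph{1-extension} removes an edge $ab$ and joins a new vertex $v$ to $a$, $b$ and a third old vertex. In a colored graph, the remaining old edges keep their colors and the new edges take any of the existing colors. A 1-extension is \emph{color-preserving} if $va$ or $vb$ receives the color of $ab$.

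Independence and circuits now refer to $\mathcal{R}_2$. By the Pollaczek-Geiringer--Laman theorem, $K_4$ is a circuit, and every circuit $H$ has $2|V(H)|-2$ edges and minimum degree at least $3$. In particular, a circuit has at least six edges. An independent graph with $2|V|-3$ edges is called \emph{Laman}. A graph $G$ with $2|V|-2$ edges has exactly one circuit if and only if $G-e$ is Laman for some edge $e$, and the circuit then consists of all such edges $e$.

We need two classical facts about uncolored graphs \cite{PG27,Lam70}, whose short proofs we include.

\begin{lemma}\label{lem:henneberg}
\leavevmode
\begin{enumerate}[(a)]
\item Let $G'$ be a 0- or 1-extension of $G$, and let $J$ be a circuit of $G'$ through the new vertex $v$. Then the move is a 1-extension, $J$ contains all three edges at $v$, and $J-v+ab$ contains a circuit of $G$, where $ab$ is the removed edge. In particular, extensions of Laman graphs are Laman.
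\item If $v$ has degree $3$ in a Laman graph $L$, then $v$ has non-adjacent neighbors $a,b$ for which $L-v+ab$ is Laman.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first two claims hold because $v$ has degree at least $3$ in $J$. The subgraph $J-v+ab$ of $G$ has $k=|V(J)|-1$ vertices and $2k-2$ edges, so it is dependent.

(b) Otherwise all three pairs of neighbors of $v$ lie in the matroid closure of $L-v$. Since $K_4$ is a circuit, these pairs and two of the edges at $v$ span the third. This contradicts the independence of $L$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{DGN}}]\label{thm:main}
For a colored graph $(G,\cmap)$ with two colors, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $(G,\cmap)$ is minimally angle-rigid.
\item $|E|=2|V|-2$, the graph $G$ has exactly one $\mathcal{R}_2$-circuit, and this circuit has edges of both colors.
\item Some sequence of 0-extensions and color-preserving 1-extensions turns a bichromatic $K_4$ into $(G,\cmap)$.
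\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii): This is Theorem~\ref{thm:circuit}.

\medskip
(iii) $\Rightarrow$ (ii): A bichromatic $K_4$ satisfies (ii). Suppose that $G$ satisfies (ii) with circuit $H$, and that $G'$ arises from $G$ by one move, with new vertex $v$. Take an edge $e$ of $H$ that the move does not remove. Then $G'-e$ is an extension of the Laman graph $G-e$, so it is Laman, and $G'$ has exactly one circuit $H'$. If $v\notin V(H')$, then $H'=H$. Otherwise $H\subseteq H'-v+ab$ by Lemma~\ref{lem:henneberg}(a), and $ab$ has the color of one of the edges $va,vb$ of $H'$. In either case $H'$ has both colors.

\medskip
(ii) $\Rightarrow$ (iii): Let $H$ be the circuit and $n=|V|$. If $n=4$, then $G=K_4$. For $n\ge5$ it suffices, by induction, to undo one move while keeping (ii). Call the colors red and blue, so that $H$ has at least as many blue edges as red ones, and fix a red edge $e=xy$ of $H$.

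\emph{Choosing the vertex.} Let $T$ consist of $x$, $y$ and their common neighbors of degree $3$, and let $U=V\setminus T$. If $U$ were empty, summing degrees would give $2(n-1)+3(n-2)=4n-4$, that is, $n=4$. So $U\neq\emptyset$. At least $2|T|-3$ edges lie inside $T$, hence at most $2|U|+1$ edges meet $U$. At most $2|U|-2$ edges lie inside $U$, since $G-e$ is Laman. The degrees of the vertices of $U$ therefore sum to at most $4|U|-1$, and some $v\in U$ has degree at most $3$.

Since $G-e$ is Laman, $v$ has degree at least $2$. If it has degree $2$, then $v\notin V(H)$, so $G$ is a 0-extension of the graph $G-v$, which satisfies (ii). Assume that $v$ has degree $3$, and let $N$ consist of $v$ and its three neighbors. As $v\notin T$, the edge $e$ has an end outside $N$.

\emph{Choosing the new edge.} Let $f$ be any edge of $H$ with an end outside $N$. Lemma~\ref{lem:henneberg}(b), applied to $G-f$, gives two neighbors of $v$ that are non-adjacent in $G-f$, and hence in $G$. Let $G_f$ be obtained from $G-v$ by joining them. Then $G_f-f$ is Laman, so $G_f$ has exactly one circuit $H_f$, and $H_f$ contains $f$. The graph $G$ is a color-preserving 1-extension of $G_f$ provided that the new edge has the color of an edge from $v$ to one of its ends. It remains to choose $f$ and such a color so that $H_f$ has both colors.

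If $v\notin V(H)$, then $H_e=H$ and we are done. So let $v\in V(H)$. Then $G-v$ is independent, so each $H_f$ contains the new edge of $G_f$. Let $ab$ be the new edge of $G_e$. Since $H_e$ contains $ab$ and the red edge $e$, we are done unless $va$, $vb$ and all edges of $H_e-ab$ are red. These are at least $2+5=7$ edges, and they all belong to $H$ by Lemma~\ref{lem:henneberg}(a). In that case $H$ also has at least seven blue edges. At most six edges lie inside $N$, so some blue edge $f$ of $H$ has an end outside $N$. The new edge of $G_f$ joins two of the three neighbors of $v$, so it has $a$ or $b$ as an end and may be colored red. Then $H_f$ contains this red edge and the blue edge $f$.
\end{proof}

\begin{remark}\label{rem:choice}
Some care in choosing $v$ is necessary. Take complete graphs on $\{a,b,v,v'\}$ and $\{a,b,w,w'\}$ and delete $ab$ from their union. The result is a circuit. Color $av'$ red and all other edges blue. The only way to undo a color-preserving 1-extension at $v$ is to insert a blue edge $ab$, and this creates a blue $K_4$. So a vertex of degree $3$ need not be reducible even when its three edges have the same color, a case treated as immediate in the March 2024 version of \cite{DGN}.
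\end{remark}

Dewar et al.\ deduce the planar case of the following statement from their theorem \cite[Corollary 4.6]{DGN}. The projective argument gives it in every dimension.

\begin{corollary}
Let $G=(V,E)$ be an $\mathcal{R}_d$-circuit, let $p$ be a generic realization in $\RR^d$, and let $\omega$ be a non-zero equilibrium stress of $(G,p)$. Then $\sum_{vw\in F}\omega_{vw}\|p_v-p_w\|^2\neq0$ whenever $\emptyset\neq F\subsetneq E$.
\end{corollary}

\begin{proof}
The stress $\omega$ spans $S(G,p)$ and has support $E$, so $\omega|_F\notin S(G,p)$. Apply Lemma~\ref{lem:energy}.
\end{proof}

\begin{thebibliography}{DGN$^{+}$24}

\bibitem[CG15]{CG15}
Robert Connelly and Steven~J. Gortler.
\newblock Iterative universal rigidity.
\newblock {\em Discrete \& Computational Geometry}, 53:847--877, 2015. arXiv:1401.7029.

\bibitem[Con82]{Con82}
Robert Connelly.
\newblock Rigidity and energy.
\newblock {\em Inventiones Mathematicae}, 66:11--33, 1982.

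\bibitem[DGN$^{+}$24]{DGN}
Sean Dewar, Georg Grasegger, Anthony Nixon, Zvi Rosen, William Sims, Meera Sitharam, and David Urizar.
\newblock Angular constraints on planar frameworks.
\newblock arXiv:2403.16145, March 2024.

\bibitem[Gar23]{Gar23}
D\'aniel Garamv\"olgyi.
\newblock Stress-linked pairs of vertices and the generic stress matroid.
\newblock arXiv:2308.16851, 2023.

\bibitem[Izm09]{Izm09}
Ivan Izmestiev.
\newblock Projective background of the infinitesimal rigidity of frameworks.
\newblock {\em Geometriae Dedicata}, 140:183--203, 2009. arXiv:0804.2694.

\bibitem[Lam70]{Lam70}
Gerard Laman.
\newblock On graphs and rigidity of plane skeletal structures.
\newblock {\em Journal of Engineering Mathematics}, 4(4):331--340, 1970.

\bibitem[PG27]{PG27}
Hilda Pollaczek-Geiringer.
\newblock \"Uber die Gliederung ebener Fachwerke.
\newblock {\em Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, 7(1):58--72, 1927.

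\end{thebibliography}

\end{document}
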